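# Independent component analysis in polynomial time for arbitrarily heavy tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polynomial bounds on sample size and running time are proved for independent component analysis with heavy-tailed sources. The model allows for Gaussian noise of unknown covariance and for more sources than coordinates. If the sources share one law up to scale, it suffices that this law is not Gaussian. If their laws differ, a moment of any positive order suffices, and a lower bound shows that this condition cannot be dropped in the overcomplete case. Earlier polynomial guarantees for general mixing matrices required moments of order greater than one. The estimator uses smoothed derivatives of the logarithm of the empirical characteristic function near the origin.

## 1 Introduction

Suppose that we observe $n$ independent copies $X_1,\dots,X_n$ of the random vector
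$$X=\sum_{j=1}^m a_jS_j+G\in\mathbb R^d. \tag{1}$$
Here $a_1,\dots,a_m$ are unknown unit vectors, the *sources* $S_j$ are independent and non-Gaussian, and $G$ is an independent Gaussian vector with unknown, possibly zero, covariance $\Sigma$. Independent component analysis (ICA) asks for the columns of $A=(a_1,\dots,a_m)$, up to order and sign.

Identifiability of the columns does not depend on moments, see Kagan et al. (1973), Comon (1994) and Eriksson and Koivunen (2004). The known efficient algorithms do. Polynomial guarantees go back to Frieze et al. (1996). Arora et al. (2012) and Belkin et al. (2013) allow Gaussian noise, Goyal et al. (2014) treat the overcomplete case $m>d$, and Auddy and Yuan (2025) determine optimal sample sizes. All these results need at least four moments. Chen and Bickel (2005) prove consistency under heavy tails in fixed dimension.

The weakest tail conditions known to us for a polynomial algorithm are those of Anderson et al. (2015, 2017), in the noiseless square model. They need a moment of order greater than one, unless $A$ has orthogonal columns. Their reduction to the orthogonal case uses the centroid body of the distribution, which exists only if the mean does. This leaves open whether ICA with a general mixing matrix is solvable in polynomial time when the sources have no mean, as for Cauchy sources. With noise, or with $m>d$, we know of no such result even for sources of infinite variance.

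The purpose of this article is to answer these questions. For sources with a common law up to scale, non-Gaussianity alone suffices. For different laws, any fractional moment suffices, and in general nothing less does.

Our approach comes from the spectral estimator of a Lévy measure in Nickl, Reiß, Söhl and Trabs (2016). They differentiate the logarithm of the empirical characteristic function, which reduces the Gaussian part to a constant. They use only a frequency window on which the characteristic function is bounded below. On that window the error linearises to an empirical process smoothed by a Fourier multiplier. In (1) the number of sources takes the role of their sampling distance in fixing the window.

Two further steps are needed. The derivatives must fall on a kernel, because the characteristic function need not be differentiable. Moreover, the window shrinks as $m$ grows, so we must show that every non-Gaussian law remains polynomially visible in it. This is a local, quantitative form of Marcinkiewicz's theorem without moment assumptions (Proposition 4).

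Derivatives of the log-characteristic function were used for ICA by Yeredor (2000), Comon and Rajih (2006) and Goyal et al. (2014), under moment conditions. Sums of ridge functions are identified from derivatives in Fornasier et al. (2021), and Janzamin et al. (2015) move such derivatives onto a sampling density. Our final step is Jennrich's algorithm (Leurgans et al., 1993).

Section 2 defines the estimators and states the main results. Section 3 reduces the upper bounds to one theorem that holds for arbitrary sources, and Section 4 discusses examples. The proofs occupy Sections 5 and 6.

## 2 Main results: Recovery of the mixing matrix $A$

### 2.1 Basic notation and assumptions

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $\|\cdot\|$ for the operator norm and $M^+$ for the pseudo-inverse. Point masses count as Gaussian. An integer $q\ge1$ is fixed throughout, $p:=2q+1$, and $C_q$ denotes constants depending only on $q$. The loss is
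$$\operatorname{err}:=\min_{\pi}\max_j\min_\pm|\hat a_{\pi(j)}\pm a_j|,$$
where $\pi$ runs over permutations. Cost is counted in operations on real numbers. Elementary functions and draws from a fixed univariate law have unit cost, and an eigenvalue or singular value decomposition of size $s$ costs $s^3$.

**Assumption A.** The numbers $m$ and $\kappa\ge1$ are known, and

(a) the matrix $B$ with columns $b_j:=a_j^{\otimes q}\in\mathbb R^{d^q}$ satisfies $|Bz|\ge|z|/\kappa$ for all $z\in\mathbb R^m$;

(b) $\|\Sigma\|\le\kappa^2$.

For $q=1$, part (a) bounds the smallest singular value of $A$. For $q\ge2$ it allows $m>d$, as in Goyal et al. (2014). It implies $|\langle a_i,a_j\rangle|^q\le1-\kappa^{-2}$, and hence
$$1-|\langle a_i,a_j\rangle|\ge 1/(q\kappa^2),\qquad i\ne j. \tag{2}$$

Given a set $\mathcal S$ of laws, the sources are *of type $\mathcal S$* if $S_j=\lambda_jS_j^0$, where $\lambda_j\in[1/\kappa,\kappa]$ and the law of $S_j^0$ lies in $\mathcal S$. The *order* $\ell(\mu)$ of a law $\mu$ is the smallest even integer $\ell>2q$ such that the $\ell$-th moment is infinite or the $\ell$-th cumulant is nonzero. It is finite for every non-Gaussian law, see Section 5.1.

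### 2.2 The spectral estimation approach

Let $\varphi$ be the characteristic function of $X$ and put $f_j(t):=-\log|\mathbb Ee^{itS_j}|^2$. Near the origin,
$$F(u):=-\log|\varphi(u)|^2=u^\top\Sigma u+\sum_{j=1}^mf_j(\langle a_j,u\rangle). \tag{3}$$
The $f_j$ may be rough, but convolution with a kernel preserves the form of (3).

Let $K_1$ be the probability density proportional to $(1-x^2)_+^{2p}$. Put $K(z):=\prod_{i=1}^dK_1(z_i)$, $K_h:=h^{-d}K(\cdot/h)$ and $\Psi:=\nabla^pK/K$ on $(-1,1)^d$. The estimator has parameters $r,h,\eta\in(0,1]$.

*Step 1.* With $\varphi_n(u):=n^{-1}\sum_ke^{i\langle u,X_k\rangle}$, set $\hat F:=-\log\max(|\varphi_n|^2,1/2)$.

*Step 2.* Let $\tau:=\eta(h/\sqrt d)^{p+1}/\|K_1^{(p+1)}\|_{L^1}$ and
$$\mathcal U:=\{te_i:\ 1\le i\le d,\ t\in\tau\mathbb Z,\ |t|\le r/2\}.$$
Draw $Z_1,\dots,Z_n$ independently from $K$ and estimate $T_u:=\nabla^p(F*K_h)(u)$ by
$$\hat T_u:=\frac1{nh^p}\sum_{s=1}^n\hat F(u-hZ_s)\Psi(Z_s),\qquad u\in\mathcal U.$$

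*Step 3.* Arrange $(\hat T_u)_{u\in\mathcal U}$ as an array $\hat T$ of format $d^q\times d^q\times D$, where $D:=d|\mathcal U|$. The third mode consists of $u$ and the last tensor index. Contract this mode with independent standard normal vectors $x,y\in\mathbb R^D$ to obtain matrices $\hat H$ and $\hat H'$. Let $\hat H_m$ be a best rank $m$ approximation of $\hat H$, and put $\hat\Gamma:=\hat H'\hat H_m^+$.

*Step 4.* Take unit eigenvectors of $\hat\Gamma$ for its $m$ eigenvalues of largest modulus. Arrange each as a $d\times d^{q-1}$ matrix and return its leading left singular vector as $\hat a_j$. If these eigenvalues are not real and simple, return arbitrary unit vectors.

We allow an adversary to replace up to $\delta n$ observations by arbitrary points.

**Theorem 1.** *Let $\mathcal S$ be a weakly closed set of non-Gaussian laws with $\sup_{\mu\in\mathcal S}\int|x|^\gamma\mu(dx)<\infty$ for some $\gamma\in(0,1]$. There are constants $C,k$ depending only on $\mathcal S,\gamma,q$, and parameters $r,h,\eta$ depending in addition only on $d,m,\kappa$, with the following property. Under Assumption A and for sources of type $\mathcal S$,*
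$$\operatorname{err}\le C(dm\kappa)^{C_qk/\gamma^2}\big(n^{-1/2}+\delta\big)$$
*with probability at least $0.9$. The cost is at most $C(dm\kappa)^{C_qk/\gamma^2}n^2$. If $\mathcal S$ is finite, one can take $2k=\max_{\mu\in\mathcal S}\ell(\mu)$.*

For instance, $\mathcal S$ may consist of all laws with $\gamma$-th moment at most $M$ and Prokhorov distance at least $\theta>0$ from every Gaussian law.

### 2.3 Combination with a direct approach

If the tails are extremely heavy, a large observation is caused by a single source and points along its column. A test on empirical quantiles decides whether this direct approach applies. For a common source law, the spectral approach succeeds whenever the test fails.

**Theorem 2.** *Let $\mu$ be any non-Gaussian law on $\mathbb R$. There are a constant $C$, depending only on $\mu$ and $q$, and an algorithm with the following property. Under Assumption A, for sources of type $\{\mu\}$, uncorrupted data and any $\varepsilon\in(0,1]$, it uses at most $(2dm\kappa/\varepsilon)^C$ observations and operations and achieves $\operatorname{err}\le\varepsilon$ with probability at least $0.9$.*

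The algorithm is given in Section 5.3. It depends on $\mu$ only through two constants.

### 2.4 A lower bound

Theorem 2 does not extend to two different laws, whatever the computing time.

**Theorem 3.** *Let $\mu$ be the law of $R\zeta$, where $R>0$ is independent of the standard normal variable $\zeta$. Let $d\ge3$ and $\mathbb P(R\ge t_d)\ge d^{-1/4}$. There are two noiseless models with one Rademacher source and all other sources of law $\mu$, satisfying Assumption A with $q=2$, $m=3d-5$ and $\kappa=2\sqrt d$, such that any estimator achieving $\operatorname{err}\le1/3$ with probability at least $0.9$ in both models needs*
$$n\ge\tfrac15\min\big(t_d,\,e^{\sqrt d/3}\big).$$

If $\mathbb P(R\ge t)=t^{-2\gamma}$ for $t\ge1$, then $t_d=d^{1/(8\gamma)}$. So for $q=2$ the exponent in Theorem 1 must grow at least like $1/\gamma$. If $\mathbb P(R\ge t)=1/\log t$ for $t\ge e$, then $t_d=\exp(d^{1/4})$, and no polynomial bound exists.

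## 3 The smoothed empirical characteristic exponent

For a law $\mu$, let $V=S-S'$ with $S,S'$ independent of law $\mu$. Put $\phi_\mu(t):=\mathbb E\cos(tV)$, $f_\mu:=-\log\phi_\mu$ and
$$\omega_\mu(r):=\mathbb E\min(2,r|V|),\qquad f^*_\mu(r):=\sup_{|t|\le r}f_\mu(t),\qquad \mathcal E_\mu(r):=\inf_{\deg P\le2q}\ \sup_{|t|\le r}|f_\mu(t)-P(t)|.$$
An index $j$ refers to the law of $S_j$. We have $|\phi_\mu(t)-\phi_\mu(s)|\le\omega_\mu(|t-s|)$, and $\omega_\mu(r)\to0$ as $r\to0$, uniformly over tight families. Since $-\log x\ge1-x$,
$$f^*_\mu(r)\ge\frac1{2r}\int_{-r}^r(1-\phi_\mu)=\mathbb E\Big(1-\frac{\sin rV}{rV}\Big)\ge\frac17\,\mathbb E\min(1,r^2V^2). \tag{4}$$

Differentiating $p$ times removes polynomials of degree $2q$. Thus $\mathcal E_\mu(r)$ measures the signal that remains in a window of radius $r$.

**Proposition 4.** *Let $\mathcal S$ be a weakly compact set of non-Gaussian laws. There are $k\in\mathbb N$ and $c,r_0\in(0,1]$ such that*
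$$\mathcal E_\mu(r)\ge c\,f_\mu^*(r)^k\quad\text{and}\quad\mathcal E_\mu(r)\ge c\,r^{2k}\qquad\text{for all }\mu\in\mathcal S,\ 0<r\le r_0 .$$
*If $\mathcal S$ is finite, one can take $2k=\max_{\mu\in\mathcal S}\ell(\mu)$.*

We require the parameters of the estimator to satisfy, for all $j$,
$$m\,\omega_j(r)\le\tfrac14,\quad \kappa r\le\tfrac12,\quad \eta\le\mathcal E_j\Big(\frac r{2\sqrt d}\Big),\quad 4\sqrt d\,h\le r,\quad \omega_j(\sqrt d\,h)\le\frac\eta4. \tag{5}$$
By Proposition 4, such parameters exist for arbitrary non-Gaussian sources.

Let $\mathbb P_n$ be the empirical measure and $\mathbb P_X$ the law of $X$. Define
$$g_u(\xi):=-2\operatorname{Re}\int e^{i\langle v,\xi\rangle}\frac{\nabla^pK_h(u-v)}{\varphi(v)}\,dv,\qquad I_u:=\frac1{nh^p}\sum_{s=1}^nF(u-hZ_s)\Psi(Z_s)-T_u .$$

**Proposition 5.** *Grant Assumption A and (5). For every $u\in\mathcal U$,*
$$\mathbb E|\hat T_u-T_u|\le C_qd^{p/2}h^{-p}(n^{-1/2}+\delta).$$
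*If $\delta=0$, then*
$$\mathbb E\Big|\hat T_u-T_u-\int g_u\,d(\mathbb P_n-\mathbb P_X)-I_u\Big|\le C_qd^{p/2}h^{-p}n^{-1}.$$

The leading statistical error is thus an empirical process smoothed by the multiplier $\nabla^pK_h(u-\cdot)/\varphi$. Its integrand $g_u$ is bounded, which is why no moments appear in the next theorem.

**Theorem 6.** *Grant Assumption A and (5).*

*(i) With probability at least $0.95$,*
$$\operatorname{err}\le C_q\Big(\frac{dm\kappa}{h\eta}\Big)^{C_q}\big(n^{-1/2}+\delta\big).$$
*The cost is at most $C_q(d/(h\eta))^{C_q}n^2$.*

*(ii) Let $\delta=0$ and $n\to\infty$ with everything else fixed. Conditionally on almost every $(x,y)$, and after relabelling, $\sqrt n\,(\hat a_j\hat a_j^\top-a_ja_j^\top)_{j\le m}$ converges in law to a centred Gaussian limit.*

## 4 Discussion and examples

### 4.1 The degree of the polynomial

For $q=1$, Anderson et al. (2015) assume that each source has an infinite fourth moment or a nonzero fourth cumulant. This is the condition $\ell(\mu)=4$. For a finite set of such laws with finite means, the degree in Theorem 1 is an absolute constant. The degree in their bound diverges as the order of the available moment decreases to one.

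Some dependence on $\ell(\mu)$ is to be expected. The case $m=1$, $\Sigma=\mathrm{Id}-a_1a_1^\top$ is non-Gaussian component analysis. Its statistical query complexity has a degree that grows with the number of moments matching the Gaussian ones (Diakonikolas et al., 2017).

Our exponents are large and we have not optimised them. The constants in Proposition 4 come from compactness, whereas Theorem 6 is explicit in $\omega_j$ and $\mathcal E_j$. We also leave one case undecided, namely $q=1$ with different source laws, some of which have no fractional moment. Theorem 6 gives the rate $n^{-1/2}$ there, but its constant need not be polynomial in $d$.

### 4.2 Examples

(i) *Stable sources.* Every non-Gaussian stable law has order $2q+2$, and so do the uniform and Rademacher laws. Theorem 1 covers any mixture of finitely many such laws with $k=q+1$. This includes Cauchy sources mixed with bounded ones.

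(ii) *Lévy factor models.* Observe increments of $AL_t+W_t$ at a fixed distance, where $L$ has independent Lévy coordinates with nonzero Lévy measures $\nu_j$ and $W$ is an independent Brownian motion. The even cumulants of order $\ell\ge4$ are proportional to $\int x^\ell\nu_j(dx)\in(0,\infty]$. So all sources have order $2q+2$.

(iii) *Logarithmic tails.* If the sources have a common law with $\mathbb P(|S|>t)\sim1/\log t$, no moment of positive order exists. Theorem 2 still applies.

## 5 Proofs

### 5.1 Proof of Proposition 4

We use two classical theorems (Lukacs, 1970). By Marcinkiewicz's theorem, if $Q$ is a polynomial and $e^{-Q}$ is a characteristic function, then $\deg Q\le2$. By Cramér's theorem, if a sum of two independent variables is Gaussian, then so is each of them.

The variables $S$ and $V=S-S'$ have finite moments of the same orders, and the even cumulants of $V$ are twice those of $S$. Suppose $\ell(\mu)=\infty$. Then the moments of $V$ are given by the Taylor coefficients of an entire function $e^{-Q}$, with $Q$ a polynomial. Hence $\phi_\mu=e^{-Q}$, and $\mu$ is Gaussian by the two theorems. So non-Gaussian laws have finite order.

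The next lemma combines a rescaling with the classical recovery of moments from central differences.

**Lemma 7.** *Let $l\ge q+1$, $\mu_n\to\mu$ weakly and $r_n\to0$. Put $\epsilon_n:=f^*_{\mu_n}(r_n)$ and suppose $\mathcal E_{\mu_n}(r_n)=O(\epsilon_n^l)$. Then $\mu$ has a finite moment of order $2l$, and its even cumulants of order strictly between $2q$ and $2l$ vanish.*

*Proof.* Tightness gives $\epsilon_n\to0$. The function $f_{\mu_n}$ is even and vanishes at zero. So there are polynomials $P_n(t)=\sum_{j=1}^q\alpha_{n,j}t^{2j}$ with $|f_{\mu_n}-P_n|=O(\epsilon_n^l)$ on $[-r_n,r_n]$. They tend to zero uniformly on these intervals, whence $\alpha_{n,j}r_n^{2j}\to0$. Put
$$s_n:=\max\big(1,\max_j|\alpha_{n,j}|^{1/(2j)}\big),\qquad h_n:=s_nr_n/l,\qquad Q_n:=P_n(\cdot/s_n).$$
Then $h_n\to0$ and the coefficients of $Q_n$ are bounded by one. Along a subsequence, $Q_n\to Q$ and $s_n\to s\in[1,\infty]$.

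On $[-r_n,r_n]$ we have $|P_n|=O(h_n^2)$. Therefore $\epsilon_n\le O(h_n^2)+O(\epsilon_n^l)$, and so $\epsilon_n=O(h_n^2)$. Let $V_n$ be the symmetrised variable of $\mu_n$. The characteristic function $\chi_n$ of $V_n/s_n$ then satisfies
$$\chi_n=e^{-Q_n}+O(h_n^{2l})\quad\text{on }[-lh_n,lh_n].$$
Set $W_n:=2h_n^{-1}\sin(h_nV_n/(2s_n))$. For $1\le j\le l$, the binomial formula gives
$$\mathbb EW_n^{2j}=h_n^{-2j}\sum_{|\nu|\le j}(-1)^\nu\binom{2j}{j+\nu}\chi_n(\nu h_n)=(-1)^j(e^{-Q})^{(2j)}(0)+o(1)+O(h_n^{2l-2j}).$$
In particular $\mathbb EW_n^{2l}$ is bounded. Since $V_n/s_n$ is tight and $h_n\to0$, the variables $W_n$ converge in law to $V/s$, read as zero if $s=\infty$. Fatou's lemma and uniform integrability yield
$$\mathbb E(V/s)^{2l}<\infty,\qquad \mathbb E(V/s)^{2j}=(-1)^j(e^{-Q})^{(2j)}(0)\quad\text{for }1\le j<l.$$

If $s=\infty$, these identities for $j\le q$ force $Q=0$. This is impossible, because $Q_n$ has a coefficient of modulus one whenever $s_n>1$. So $s<\infty$. The logarithm of the characteristic function of $V/s$ then agrees with $-Q$ up to order $2l-2$, and $\deg Q\le2q$. ∎

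Suppose that the first inequality of Proposition 4 fails for every choice of constants. Then there are $\mu_n\in\mathcal S$ and $r_n\le1/n$ with $\mathcal E_{\mu_n}(r_n)<f^*_{\mu_n}(r_n)^n$. Pass to a subsequence with limit $\mu\in\mathcal S$. Lemma 7 applies for every $l\ge q+1$ and gives $\ell(\mu)=\infty$, a contradiction.

Next let $\mu$ be a single law of order $\ell$, and suppose $\mathcal E_\mu(r_n)=o(f_\mu^*(r_n)^{\ell/2})$ along some $r_n\to0$. By Lemma 7 the $\ell$-th moment is finite. By the definition of $\ell$,
$$f_\mu(t)=P(t)+\alpha t^\ell+o(t^\ell),\qquad \deg P\le2q,\quad\alpha\neq0.$$
Hence $r^{-\ell}\mathcal E_\mu(r)$ has a positive limit, while $f^*_\mu(r)=O(r^2)$. This contradiction proves the assertion on finite sets.

Finally, (4) gives $f^*_\mu(r)\ge r^2\,\mathbb E\min(1,V^2)/7$ for $r\le1$. The expectation is positive and weakly continuous on $\mathcal S$, so the second inequality follows after decreasing $c$. ∎

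### 5.2 Proof of Theorem 1

Let $M\ge1$ bound the $\gamma$-th moments. The set $\mathcal S$ is tight and closed, hence compact. Take $k,c,r_0$ from Proposition 4. From $\min(2,x)\le2x^\gamma$ we obtain $\omega_j(t)\le4M(\kappa t)^\gamma$. Choose
$$r:=\frac{\min\big(r_0,(16Mm)^{-1/\gamma}\big)}{\kappa},\qquad \eta:=c\Big(\frac r{2\kappa\sqrt d}\Big)^{2k},\qquad h:=\frac1{4\kappa\sqrt d}\Big(\frac\eta{16M}\Big)^{1/\gamma}.$$
If $S_j^0$ has law $\mu$, then $\mathcal E_j(t)=\mathcal E_\mu(\lambda_jt)$. Thus all conditions in (5) hold. Moreover $1/(h\eta)\le C(dm\kappa)^{C'k/\gamma^2}$ with an absolute constant $C'$. Theorem 6(i) gives the result. ∎

### 5.3 Proof of Theorem 2

Take $k,c,r_0$ from Proposition 4 for $\{\mu\}$. Put
$$I:=18k,\qquad \Lambda:=C_0dm\kappa^2/\varepsilon,\qquad \pi_i:=\Lambda^{-6-i}\quad(0\le i\le I),$$
where $C_0$ is sufficiently large in terms of $\mu$ and $q$.

The difference of two observations has the form $Y=Y_0+\sum_ja_jV_j$. The summands are independent and symmetric, and $Y_0$ is Gaussian with covariance $2\Sigma$. Changing the signs of all summands but one preserves the law of $Y$. Together with a Gaussian tail bound this gives
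$$\mathbb P(|V_j|>t)\le2\,\mathbb P(|Y|>t),\qquad \mathbb P(|Y_0|>\Lambda)\le2de^{-\Lambda^2/(4d\kappa^2)}\le e^{-\Lambda}. \tag{6}$$
Conversely, if $t\ge\Lambda^2$ and $\mathbb P(|Y|\ge t)\ge\pi\ge2e^{-\Lambda}$, then
$$\mathbb P(|V_j|\ge t/\Lambda)\ge\pi/(2m)\quad\text{for every }j. \tag{7}$$
Indeed, by a union bound some $|V_i|$ is at least $t/(2m)$ with probability at least $\pi/(2m)$. The laws of the $V_j$ differ only by scale factors of at most $\kappa^2$.

*The test.* Draw $n_0:=\lceil\Lambda^{7+I}\rceil$ copies of $Y$. Let $\tilde R_i$ be the $\lceil n_0\pi_i\rceil$-th largest of their norms, and put $R_i:=\max(\Lambda^2,\tilde R_i)$. We have $n_0\pi_i\ge\Lambda$. The quantile transform and Chebyshev's inequality for uniform order statistics show that, with probability at least $0.99$,
$$\mathbb P(|Y|>\tilde R_i)\le2\pi_i,\qquad \mathbb P(|Y|\ge\tilde R_i)\ge\pi_i/2\qquad(0\le i\le I).$$
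We condition on this first sample and assume these bounds. By (6), $\mathbb P(|V_j|>R_i)\le4\pi_i$.

*Direct case: $R_{i+1}\ge\Lambda^3R_i$ for some $i<I$.* Put $t:=R_i$. Here $R_{i+1}=\tilde R_{i+1}$, so (7) gives $\mathbb P(|V_j|\ge\Lambda^2t)\ge\pi_i/\Lambda^2$ for every $j$. Draw $\lceil\Lambda^3/\pi_i\rceil$ new copies of $Y$ and keep those with $|Y|\ge\Lambda^2t/2$.

Call a draw bad if $|Y_0|>t$ or if two of the $|V_j|$ exceed $t$. The expected number of bad draws is at most
$$2\Lambda^3\pi_i^{-1}\big(e^{-\Lambda}+8m^2\pi_i^2\big)\le0.01.$$
With probability at least $1-me^{-\Lambda}$, every $j$ has a draw with $|V_j|\ge\Lambda^2t$. Suppose that this happens and that no draw is bad.

Every draw then satisfies $|Y-a_jV_j|\le mt$, where $j$ maximises $|V_j|$. So the direction of each kept draw is within $4m/\Lambda^2\le1/\Lambda$ of some $\pm a_j$, and every $j$ occurs. By (2), distinct columns are more than $4/\Lambda$ apart, up to sign. Group the kept directions that lie within $2/\Lambda$ of each other, up to sign, and return one member of each group. The error is at most $1/\Lambda\le\varepsilon$.

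*Spectral case: $R_{i+1}<\Lambda^3R_i$ for all $i<I$.* Apply the spectral estimator to new observations divided by $R_0$, with
$$r:=\Lambda^{-1},\qquad\eta:=\Lambda^{-18k-1},\qquad h:=\eta/(8\sqrt d\,\Lambda^{3I}).$$
For the rescaled sources, $\omega_j(s)\le sR_i/R_0+8\pi_i$ for every $i$. Taking $i=0$ gives $m\omega_j(r)\le1/4$, and taking $i=I$ gives $\omega_j(\sqrt dh)\le\eta/4$. Clearly $\kappa r\le1/2$ and $4\sqrt dh\le r$.

It remains to bound $\mathcal E_j$. We claim that
$$\mathbb P(|V_j|/R_0\ge\Lambda^{-3})\ge\Lambda^{-7}.$$
If $R_0=\tilde R_0$, this follows from (7). If $R_0=\Lambda^2$, it holds for large $C_0$ because $\mu$ is not a point mass.

Put $r':=r/(2\sqrt d)\ge\Lambda^{-2}$. By (4) and the claim, $f_j^*(r')\ge\Lambda^{-17}/7\ge\Lambda^{-18}$. Proposition 4, applied to $\mu$ at the radius $\lambda_jr'/R_0\le r_0$, gives $\mathcal E_j(r')\ge c\Lambda^{-18k}\ge\eta$. So (5) holds. By Theorem 6(i), a number of observations and operations polynomial in $\Lambda$ gives $\operatorname{err}\le\varepsilon$ with probability at least $0.95$.

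In either case the total failure probability is less than $0.1$. ∎

### 5.4 Proof of Theorem 3

In both models the sources of law $\mu$ have the columns
$$e_i,\qquad (e_1+e_i)/\sqrt2,\qquad (e_2+e_i)/\sqrt2\qquad(3\le i\le d).$$
The Rademacher source $\xi$ has the column $e_1$ in the first model and $e_2$ in the second.

To verify Assumption A in the first model, let $M=\sum_jz_ja_ja_j^\top$. The coefficients $z_j$ of the columns, in the order listed, are
$$M_{ii}-M_{1i}-M_{2i},\qquad 2M_{1i},\qquad 2M_{2i},\qquad M_{11}-\sum_{i\ge3}M_{1i}.$$
The Cauchy–Schwarz inequality gives $|z|^2\le(d+6)|M|^2\le4d|M|^2$. The second model is symmetric.

Let $Y$ be the contribution of the sources of law $\mu$, and condition on their factors $R$. With probability at least $1-(1-d^{-1/2})^{d-2}\ge1-e^{-\sqrt d/3}$, there is an $i$ for which the factors of both $e_i$ and $(e_1+e_i)/\sqrt2$ are at least $t_d$. In that case a shift of $Y$ by $\pm e_1$ is produced by shifting two independent standard normal variables by a vector of length at most $\sqrt3/t_d$. This changes their law by at most $1/t_d$ in total variation.

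So $Y+\xi e_1$ is within $1/t_d+e^{-\sqrt d/3}$ of $Y$ in total variation. The same holds for $Y+\xi e_2$.

The vector $e_1$ has distance at least $(2-\sqrt2)^{1/2}>2/3$ from every column of the second model, up to sign. No output can therefore have error at most $1/3$ in both models. An estimator as in the theorem distinguishes them, which forces $2n(1/t_d+e^{-\sqrt d/3})\ge0.8$. ∎

## 6 Proof of Theorem 6

### 6.1 The population tensor

By (5), $\phi_j\ge1-1/(4m)$ on $[-r,r]$. Consequently, for $|v|,|s|,|t|\le r$,
$$|\varphi(v)|^2\ge\tfrac34e^{-1/4}>0.58,\qquad 0\le F(v),f_j(t)\le1,\qquad |f_j(t)-f_j(s)|\le\tfrac43\omega_j(|t-s|). \tag{8}$$
Let $Z$ have density $K$. Extend $f_j$ by zero outside $[-r,r]$ and put $\tilde f_j(t):=\mathbb Ef_j(t-h\langle a_j,Z\rangle)$. Since $|hZ|\le r/4$, formula (3) gives
$$(F*K_h)(u)=u^\top\Sigma u+\text{const}+\sum_j\tilde f_j(\langle a_j,u\rangle),\qquad|u|\le3r/4.$$

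For each $j$ choose a coordinate $i$ with $|a_{ji}|\ge d^{-1/2}$. The law of $h\langle a_j,Z\rangle$ is the convolution of a probability measure with $K_1$ scaled by $h|a_{ji}|$. Hence $\tilde f_j\in C^{p+1}$ and
$$\|\tilde f_j^{(p+1)}\|_\infty\le\|K_1^{(p+1)}\|_{L^1}(\sqrt d/h)^{p+1}=\eta/\tau. \tag{9}$$
As $p\ge3$, the noise disappears on differentiation:
$$T_u=\sum_j\tilde f_j^{(p)}(\langle a_j,u\rangle)\,a_j^{\otimes p}.$$
Arranged as in Step 3, this reads
$$T=\sum_{j=1}^mb_j\otimes b_j\otimes c_j,\qquad c_j:=w_j\otimes a_j,\qquad w_j:=\big(\tilde f_j^{(p)}(\langle a_j,u\rangle)\big)_{u\in\mathcal U}.$$

We claim that $|c_j|\ge\eta$. On $J:=[-r/(2\sqrt d),r/(2\sqrt d)]$ we have $|\tilde f_j-f_j|\le\eta/3$, by (5) and (8). So $\tilde f_j$ has distance at least $2\eta/3$ on $J$ from every polynomial of degree at most $p-1$. By Taylor's formula, $|\tilde f_j^{(p)}|\ge2\eta$ at some point of $J$. This point lies within $\tau$ of $\langle a_j,u\rangle$ for some $u=te_i\in\mathcal U$. Now (9) proves the claim.

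Put $\bar c_j:=c_j/|c_j|$. Then $|\langle\bar c_i,\bar c_j\rangle|\le|\langle a_i,a_j\rangle|$. By (2), the sine of the angle between $c_i$ and $c_j$ is at least $\vartheta:=1/(\sqrt q\,\kappa)$.

### 6.2 The stochastic error

*Proof of Proposition 5.* Each entry of $\Psi(Z)$ is a product of at most $p$ independent factors $K_1^{(l)}(Z_i)/K_1(Z_i)$ with $l\le p$. The functions $(K_1^{(l)})^2/K_1$ are bounded on $(-1,1)$, so $\mathbb E|\Psi(Z)|^2\le C_qd^p$. Moreover,
$$T_u=h^{-p}\,\mathbb E[F(u-hZ)\Psi(Z)].$$
With (8) this gives
$$|T_u|\le C_qd^{p/2}h^{-p},\qquad \mathbb E|I_u|\le C_qd^{p/2}h^{-p}n^{-1/2}. \tag{10}$$

By (8), $|\hat F-F|\le4|\varphi_n-\varphi|$ on the ball of radius $r$. For uncorrupted data $\mathbb E|\varphi_n(v)-\varphi(v)|^2\le1/n$, and corruption changes $\varphi_n$ by at most $2\delta$ everywhere. Inserting these bounds into
$$\hat T_u-T_u-I_u=\frac1{nh^p}\sum_s(\hat F-F)(u-hZ_s)\Psi(Z_s) \tag{11}$$
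proves the first assertion.

Let $\delta=0$. Given the data, (11) has mean $\int(\hat F-F)(v)\nabla^pK_h(u-v)\,dv$. Its expected conditional variance is at most $C_qd^ph^{-2p}n^{-2}$. Since $|\varphi|^2$ stays away from the truncation level $1/2$,
$$\hat F-F=-2\operatorname{Re}\frac{\varphi_n-\varphi}{\varphi}+O(|\varphi_n-\varphi|^2)$$
on the ball, with an absolute constant. The linear term integrates to $\int g_u\,d(\mathbb P_n-\mathbb P_X)$. The remainder has expectation $O(1/n)$ at each $v$, and $\int|\nabla^pK_h|\le C_qd^{p/2}h^{-p}$. ∎

### 6.3 Stability of the decomposition

Results of the following type are due to Goyal et al. (2014) and Bhaskara et al. (2014). We prove the form we need.

**Lemma 8.** *Let $L\ge\max(1,|T|)$. With probability at least $0.97$ over $(x,y)$, Steps 3 and 4 applied to any array $\hat T$ give*
$$\operatorname{err}\le C_q\,m^5\kappa^6LD^{3/2}\eta^{-2}\,|\hat T-T|.$$

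*Proof.* Put $\rho_0:=0$ and $\rho_j:=\langle c_j,y\rangle/\langle c_j,x\rangle$, and let
$$\beta:=15\sqrt D,\qquad g:=\frac{\vartheta}{100m^2\beta},\qquad\sigma:=\frac\eta{100m\kappa^2}.$$
Consider the three events
$$|x|,|y|\le\beta;\qquad\min_j|\langle\bar c_j,x\rangle|\ge\frac1{100m};\qquad\min_{0\le i<j\le m}|\rho_i-\rho_j|\ge g.$$
The first two fail with probability at most $0.01$ each. Given $x$ with $|x|\le\beta$, each $\rho_i-\rho_j$ is normal with standard deviation at least $\vartheta/\beta$. So the third event adds at most $0.01$. We work on the intersection.

The contractions of $T$ are $H=B\operatorname{diag}(\langle c_j,x\rangle)B^\top$ and $H'=B\operatorname{diag}(\langle c_j,y\rangle)B^\top$. The matrix $H$ has rank $m$, its nonzero singular values are at least $\sigma$, and
$$\Gamma:=H'H^+=B\operatorname{diag}(\rho_1,\dots,\rho_m)B^+.$$
Append to $B$ an orthonormal basis of the orthogonal complement of its range. The resulting matrix $U$ diagonalises $\Gamma$, with $\|U\|\le\sqrt m$ and $\|U^{-1}\|\le\kappa$.

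Put $e:=|\hat T-T|$, $e':=10L\beta^2e/\sigma^2$ and $e'':=2\sqrt m\,\kappa e'/g$. It suffices to show $\operatorname{err}\le6e''$. We may assume $e''\le1/2$, and then $\beta e\le\sigma/2$.

We have $\|\hat H-H\|,\|\hat H'-H'\|\le\beta e$. Hence $\|\hat H_m-H\|\le2\beta e$ and $\|\hat H_m^+\|\le2/\sigma$. For matrices of equal rank, Wedin's inequality states
$$\|M_1^+-M_2^+\|\le2\|M_1^+\|\,\|M_2^+\|\,\|M_1-M_2\|,$$
see Stewart and Sun (1990). Together with $\|H'\|\le L\beta$, it yields
$$\|\hat\Gamma-\Gamma\|\le2\beta e/\sigma+8L\beta^2e/\sigma^2\le e'.$$

By the Bauer–Fike theorem, all eigenvalues of $\Gamma+s(\hat\Gamma-\Gamma)$, $0\le s\le1$, lie within $\|U\|\|U^{-1}\|e'\le g/4$ of $\{\rho_0,\dots,\rho_m\}$. These discs are disjoint. By continuity, the disc around each $\rho_j$, $j\ge1$, contains exactly one eigenvalue $\hat\rho_j$ of $\hat\Gamma$. It is real because $\hat\Gamma$ is real. The $\hat\rho_j$ are the $m$ eigenvalues of largest modulus.

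Let $v=Uz$ be a unit eigenvector for $\hat\rho_j$. Then
$$(U^{-1}\Gamma U-\hat\rho_j)z=U^{-1}(\Gamma-\hat\Gamma)v.$$
All diagonal entries on the left except the $j$-th have modulus at least $g/2$. Therefore $|v-z_jb_j|\le e''$, and $|z_j|\ge1/2$.

Regard $v$ and $b_j$ as $d\times d^{q-1}$ matrices and put $\Pi:=\mathrm{Id}-\hat a_j\hat a_j^\top$. The leading singular vector minimises the residual, so
$$|\Pi v|\le|(\mathrm{Id}-a_ja_j^\top)v|\le e''.$$
It follows that $|z_j||\Pi a_j|=|\Pi z_jb_j|\le2e''$. Thus $\min_\pm|\hat a_j\pm a_j|\le\sqrt2\,|\Pi a_j|\le6e''$. ∎

### 6.4 Conclusion

We have $|\mathcal U|\le d(1+1/\tau)\le C_q(d/(h\eta))^{C_q}$. By (10), we may take $L=C_q|\mathcal U|d^{p/2}h^{-p}$ in Lemma 8. Proposition 5 and Markov's inequality give
$$|\hat T-T|\le C_q|\mathcal U|d^{p/2}h^{-p}(n^{-1/2}+\delta)$$
with probability at least $0.98$. Lemma 8 now yields the error bound in (i). The algorithm evaluates $\varphi_n$ at $n|\mathcal U|$ points, forms the tensors and decomposes matrices of size at most $d^q$. Since $m\le d^q$, this gives the bound on the cost.

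For (ii), Proposition 5 writes $\sqrt n(\hat T-T)$, up to $o_P(1)$, as the sum of two independent normalised sums of centred i.i.d. terms with finite variance. It is therefore asymptotically normal.

For almost every $(x,y)$, the matrix $H$ has rank $m$ and $\rho_1,\dots,\rho_m$ are distinct and nonzero. The map $\hat H\mapsto\hat H_m^+$ is then smooth near $H$, because of the gap after the $m$-th singular value. The eigenvalues and singular values selected in Step 4 are simple at $T$. So $\hat T\mapsto(\hat a_j\hat a_j^\top)_{j\le m}$ is smooth near $T$, and the delta method completes the proof. ∎
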